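# Robust chaos in any dimension with prescribed natural invariant measure and Lyapunov spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the inverse problem of finding a robustly chaotic map with a given natural invariant density and given Lyapunov exponents in any dimension $d$. In every homotopy class of $m$-to-1 expanding maps of the $d$-torus, any positive smooth density can be combined with any $d$ distinct positive exponents whose sum is at most $\ln m$. The bound is sharp, and the map can be taken analytic if the density is. Repeated exponents behave differently: we give a necessary and sufficient arithmetic condition for all exponents to take one prescribed value. Together, these results solve the problem completely for expanding maps of the two-dimensional torus.

*Keywords:* robust chaos, natural invariant measure, Lyapunov spectrum, expanding map

## 1. Introduction

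Building on work of Sogo [1], Aguirregabiria [2] constructed $m$-to-1 interval maps with a prescribed natural invariant density and any Lyapunov exponent $0<\lambda\le\ln m$. They are conjugate to piecewise linear maps, and their chaos is robust along the constructed families. Here we prescribe all the exponents of a smooth map in $d$ dimensions, and require chaos to survive every $C^2$-small perturbation. Expanding maps of $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ have this stronger robustness.

The density alone can be prescribed in any dimension [3]. The possible exponents of expanding circle maps were found by Erchenko [4], with extensions in [5]. In higher dimensions, Hu, Jiang and Jiang [6] made the sum of the exponents arbitrarily small. Andersson [7] brought all integrated exponents arbitrarily close to $(\ln m)/d$ in any homotopy class of $m$-to-1 coverings, without requiring expansion.

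For conservative Anosov diffeomorphisms with simple dominated splitting, Bochi, Katok and Rodriguez Hertz [8] realized the simple hyperbolic spectra of the same index that are strictly majorized by the initial one. Some spectra outside that range appear in [9]. Problem 1.3 of [8] asks whether the entropy inequality is the only restriction in a homotopy class. We answer the corresponding question for expanding maps: yes for distinct exponents, and no in general.

Throughout, $A$ is an integer $d\times d$ matrix with all eigenvalues outside the closed unit disc, $m=|\det A|$, and $\rho$ is a positive smooth probability density on $\mathbb T^d$. Smooth means $C^\infty$. We call $\xi=(\xi_1\ge\dots\ge\xi_d>0)$ *realizable* if some smooth expanding map homotopic to $A$ has natural density $\rho$ and Lyapunov spectrum $\xi$.

**Theorem 1.** *A spectrum $\xi_1>\dots>\xi_d>0$ is realizable if and only if*
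$$\xi_1+\dots+\xi_d\le\ln m .$$
*The map can be chosen so that the spectrum is continuous at it in the $C^2$ topology, and analytic if $\rho$ is analytic.*

**Theorem 2.** *The spectrum $(\lambda,\dots,\lambda)$, with $\lambda>0$, is realizable if and only if the characteristic polynomial of $A$ factors as*
$$\chi_A(x)=q_0(x)\prod_{j=1}^{r}q_j(x^{k_j}),\qquad r\ge0,\quad k_j\ge1,\tag{1}$$
*with monic integer polynomials such that:*

- *all roots of $q_0$, if any, have modulus $e^\lambda$;*
- *for $j\ge1$, one simple root of $q_j$ has modulus greater than $e^{k_j\lambda}$, and its other roots, if any, have modulus $e^{k_j\lambda}$.*

Sect. 2 collects the tools. In Sect. 3 we prescribe the sum of the exponents, and in Sect. 4 we distribute it among them. Sect. 5 proves Theorem 2, and Sect. 6 gives the full answer for $d=2$.

## 2. Expanding maps and their invariant measures

A map is *expanding* if $\|Df^n(x)^{-1}\|\le C_0e^{-c_0n}$ for all $x$ and $n$, with $c_0>0$. This is a $C^1$-open condition. We use the following classical facts [10–12].

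If $f$ is homotopic to $A$ and $F$ is a lift of $f$ to $\mathbb R^d$, there is a homeomorphism $h$ of $\mathbb R^d$ that commutes with integer translations and satisfies $hF=Ah$.

A $C^2$ expanding map has a unique absolutely continuous invariant probability $\mu$, its natural measure, which is mixing. The density $\rho_f$ is positive, is smooth or analytic when $f$ is, and varies continuously in the uniform norm with $f\in C^2$. The operator
$$\mathcal Lu(z)=\sum_{f(y)=z}p(y)u(y),\qquad p(y)=\frac{\rho_f(y)}{\rho_f(fy)\,|\det Df(y)|},$$
satisfies $\mathcal L^nu\to\int u\,d\mu$ uniformly for continuous $u$. The sum of the exponents,
$$\Sigma(f)=\int\ln|\det Df|\,d\mu ,$$
is the entropy of $\mu$. Hence $\Sigma(f)\le\ln m$, which is the necessity in Theorem 1.

We also recall that a continuous block triangular cocycle has the exponents of its diagonal blocks, and is expanding if they are.

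### 2.1. Prescribed invariant density

Let $\rho_i$ be the marginal of $\rho$ in the first $i$ variables, with $\rho_0=1$. As in [3], consider the Rosenblatt map
$$M_\rho(x)_i=\frac{1}{\rho_{i-1}(x_1,\dots,x_{i-1})}\int_0^{x_i}\rho_i(x_1,\dots,x_{i-1},s)\,ds .\tag{2}$$
It is a diffeomorphism of $\mathbb T^d$ homotopic to the identity, with Jacobian $\rho$, and it is analytic if $\rho$ is. Conjugation by such maps changes the natural density at will and preserves the exponents. It therefore remains only to prescribe the spectrum.

### 2.2. Towers

Fix $N\ge2$ and $\varepsilon>0$. Rokhlin's lemma for non-invertible maps [13] gives a set $Z'$ with
$$f^j(Z')\cap Z'=\emptyset\quad(0<j<N),\qquad N\mu(Z')>1-\varepsilon .$$
Passing to a compact subset and then to a neighborhood, we may take $Z'$ to be a finite union of disjoint small open cubes. The set $Z=f^{-N}(Z')$ also has the two displayed properties. We call it a *tower base*.

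Let $\varphi$ be a diffeomorphism compactly supported in $Z$, and let $g=f\circ\varphi$. Each orbit of $g$ splits into *blocks* of $N$ steps starting in $Z$, on which $g^N=f^N\circ\varphi$, and stretches on which $g=f$. Consequently $g$ is expanding if
$$\|Dg^N(x)^{-1}\|\le 1/(2C_0)\qquad\text{for all }x\in Z.\tag{3}$$

## 3. Robust chaos with prescribed sum of exponents

We work in a slightly more general setting, which is needed in Sect. 5.

**Lemma 1.** *Let $T$ be a smooth expanding map of a torus. Let $Y$ be a subtorus and $B$ an endomorphism of $Y$ with $T(x+y)=T(x)+By$ for $y\in Y$. Let $E$ be a $B$-invariant linear subspace tangent to $Y$, let $\Delta=\ln|\det B|_E|$, and let $0<c<\Delta$. There is a smooth path of diffeomorphisms $\varphi_s$, moving points only along $E$, such that $\varphi_0=\mathrm{id}$, every $T\circ\varphi_s$ is expanding, and the sum of its exponents along $E$ varies continuously from $\Delta$ to a value below $c$.*

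*Proof.* The derivative $DT$ is invariant under translations by $Y$. So is the natural density of $T$, because pushing forward by $T$ preserves $Y$-invariant densities.

Take $\varepsilon$ small, $N$ large and a tower base $Z$ for $T$. Let $e_1,\dots,e_n$ be an orthonormal basis of $E$ whose images under $B^N$ are orthogonal, with lengths $\sigma_i$. Put $K_i=\lfloor\sigma_i/N\rfloor$ and $K=\prod K_i$. Then $\ln K=N\Delta-O(\ln N)$.

The group $\Gamma=\ker B^N\subset Y$ permutes the components of $Z$ freely and has at least $e^{N\Delta}\ge NK$ elements. Divide each orbit into packets of $K$ components, leaving over at most a fraction $1/N$. Write a packet as $\{Q+\gamma_j\}$, indexed by $j\in\prod_i\mathbb Z/K_i$, and use affine coordinates on $Q$ whose first $n$ axes are the $e_i$.

Choose smooth 1-periodic functions $w_i\ge0$ with $\sum_{l=1}^{K_i}w_i(x+l/K_i)=1$, and with $w_i=1$ on an interval of length $(1-\varepsilon)/K_i$. Let $v_i$ be the primitive of $K_iw_i-1$ with mean zero. Let $b\in C_c^\infty(Q)$, $0\le b\le1$, equal 1 on a fraction greater than $1-\varepsilon$ of $Q$. For $0\le s\le1-\varepsilon$ define
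$$u_{i,l}(x)=s\,\delta\, b(x)\,v_i(x_i/\delta+l/K_i),\qquad\text{so that}\quad\sum_lu_{i,l}=0 .$$
For small $\delta$, the maps $x\mapsto x+u_{i,l}(x)e_i$ are diffeomorphisms of $Q$. Let $\psi_j$ be their composition for $i=1,\dots,n$ in this order, with $l=j_i$. Let $\psi$ be the translated copy of $\psi_j$ on $Q+\gamma_j$, and the identity outside the packets. Put $\varphi_s=\psi^{-1}$.

Up to $O(\delta)$, the matrix $D\psi|_E$ is diagonal with $i$th entry in $[\varepsilon,K_i]$. Hence $\|D\psi\,B^{-N}|_E\|\le2/N$, and the argument for (3) shows that $T\circ\varphi_s$ expands $E$. Its derivative cocycle modulo $E$ is that of $T$, since the two orbits differ by elements of $Y$. Thus $T\circ\varphi_s$ is expanding.

The Jacobian of $\psi_j$ is a product of factors $1+\partial_iu_{i,j_i}$, the $i$th evaluated at a point that depends only on $x,j_1,\dots,j_{i-1}$. Summing over $j_n$, then over $j_{n-1}$, and so on, gives $\sum_j\det D\psi_j=K$. So $J=\det D\psi$ has average 1 on every $\Gamma$-orbit, and $\mathcal L^N(J-1)=0$. Define
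$$\varrho=1+\sum_{i=1}^{N-1}\mathcal L^i(J-1).$$
The tower property gives $\varrho=1$ on $Z$. Therefore $\varphi_s$ sends $\varrho\mu$ to $(\varrho+J-1)\mu$, and $\mathcal L(\varrho+J-1)=\varrho$. By uniqueness, $\varrho\mu$ is the natural measure of $T\circ\varphi_s$. The sum of the exponents along $E$ is then exactly
$$\Delta-\int_ZJ\ln J\,d\mu ,\tag{4}$$
which is continuous in $s$.

Take $s=1-\varepsilon$. For small $\delta$, we have $J\ge(1-\varepsilon)^nK$ on a fraction at least $(1-\varepsilon)^{n+1}/K$ of each component in a packet. Elsewhere $J\ln J\ge-1$. The integral in (4) is thus at least $(1-\varepsilon)^{2n+2}\Delta-o(1)$ as $N\to\infty$. This exceeds $\Delta-c$ for suitable $\varepsilon$ and $N$. ∎

**Corollary.** *For $0<c\le\ln m$ there is an analytic expanding map $f$, homotopic to $A$, that preserves Lebesgue measure and has $\Sigma(f)=c$.*

*Proof.* If $c=\ln m$, take $A$. Otherwise apply Lemma 1 with $T=A$ and $E=\mathbb R^d$. Convolving the periodic parts of the maps with a narrow heat kernel gives a path of analytic expanding maps along which $\Sigma$ still crosses $c$. Take the map where $\Sigma=c$ and conjugate it by (2). ∎

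## 4. Robust chaos with prescribed distinct exponents

Let $d\ge2$; the corollary settles Theorem 1 for $d=1$. We will modify the derivative on most of a tower and then reach the exact spectrum by a topological argument, a general plan taken from [8].

### 4.1. A criterion for locating the spectrum

The following argument goes back to Furstenberg and Kifer [14]. Averages over preimages are used in a related way in [15].

Let $g$ be a $C^2$ expanding map and $1\le k<d$. On $\mathbb T^d\times\mathbb P(\wedge^k\mathbb R^d)$ consider the Markov operator
$$\mathcal Pu(z,v)=\sum_{g(y)=z}p(y)\,u\big(y,\wedge^kDg(y)^{-1}v\big).$$
A stationary probability $\nu$ projects to $\mu$, because $\mathcal L^nu\to\int u\,d\mu$. For measures with this projection, stationarity means that the conditional measures satisfy
$$(\wedge^kDg(x))_*\nu_x=\nu_{g(x)}\quad\text{almost everywhere.}\tag{5}$$
Put $I_k(\nu)=\int\ln\|\wedge^kDg(x)v\|\,d\nu$, with $\|v\|=1$, and $s_k(\zeta)=\zeta_{d-k+1}+\dots+\zeta_d$. Write $\lambda(g)$ for the spectrum of $g$.

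**Lemma 2.** *Let $\eta>0$, and let $\zeta$ have sum $\Sigma(g)$ and gaps $\zeta_i-\zeta_{i+1}\ge6\eta$. Suppose that*
$$|I_k(\nu)-s_k(\zeta)|<\eta\quad\text{for all $k$ and all stationary }\nu.\tag{6}$$
*Then $|\lambda_i(g)-\zeta_i|<2\eta$ for all $i$, and the spectrum is $C^2$-continuous at $g$. Condition (6) is open in $(g,\zeta)$.*

*Proof.* Let $V(x)\subset\wedge^k\mathbb R^d$ be the slowest Oseledets subspace, whose exponent is $s_k(\lambda(g))$. Take a measure that projects to $\mu$ and is carried by $V$, and average its iterates under $\mathcal P^*$. A limit is stationary. It is still carried by $V$, by Lusin's theorem and because the projection is fixed. For this limit $I_k=s_k(\lambda(g))$. So (6) gives the first assertion, and the gaps of $\lambda(g)$ exceed $2\eta$.

For any stationary $\nu$, the mass $\nu_x(\mathbb PV(x))$ is constant by (5) and ergodicity. If it were less than 1, the normalized remainder would be stationary with $I_k>s_k(\lambda(g))+2\eta$, contradicting (6). Hence $I_k(\nu)=s_k(\lambda(g))$ for every stationary $\nu$.

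If $g_n\to g$ in $C^2$, limits of stationary measures of $g_n$ are stationary for $g$, and the corresponding integrals $I_k$ converge. This gives both continuity and openness. ∎

### 4.2. Two elementary moves

We prescribe derivatives outside a set of small measure, in the spirit of [16], while keeping a bound on the exceptional set.

**Lemma 3.** *For each $\varepsilon>0$ there is $C(\varepsilon)$ with the following property. Given a bounded open set $\Omega$, a rotation $W\in SO(d)$ and an invertible matrix $P$, there is a volume-preserving diffeomorphism $\psi$, isotopic to the identity and compactly supported in $\Omega$, such that*
$$\|D\psi\|\le C(\varepsilon)\|P\|\|P^{-1}\|$$
*everywhere, and $D\psi=PWP^{-1}$ on an open subset of $\Omega$ of measure at least $(1-\varepsilon)|\Omega|$. For $P$ in a compact set, $\psi$ can be chosen to depend smoothly on $P$.*

*Proof.* Write $W=e^X$ with $X$ antisymmetric and $\|X\|\le\pi$. Fill all but $\varepsilon/3$ of the open unit cube with finitely many disjoint closed balls. In a ball with center $c$, use the map
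$$x\mapsto c+e^{s\chi(|x-c|)X}(x-c),\qquad0\le s\le1,$$
where $\chi$ vanishes near the boundary and equals 1 on a concentric ball of relative volume $1-\varepsilon/3$. This map rotates each sphere, so it preserves volume. Its derivative is bounded in terms of $\varepsilon$ alone.

Tile space by the cells $\delta P(\mathbf n+[0,1]^d)$, $\mathbf n\in\mathbb Z^d$. In each cell use the affine copy of this map with $s=b(\delta P\mathbf n)$, where $b\in C_c^\infty(\Omega)$ takes values in $[0,1]$ and equals 1 on a large enough compact set. Finally take $\delta$ small. ∎

For $a\in\mathbb R^d$, write $|a|=\sum|a_i|$ and $e^a=\operatorname{diag}(e^{a_i})$. We use two cases of Lemma 3, which we call *moves*.

- A *rotation* has $P=I$. Its prescribed derivative is any $W\in SO(d)$.
- A *stretch* has $W=W_0$, a signed cyclic permutation of the axes, and $P=\operatorname{diag}(p_i)$ with $p_{i+1}=e^{a_i}p_i$, where $\sum a_i=0$. Its prescribed derivative is $W_0e^a$, and $\|D\psi\|\le C(\varepsilon)e^{|a|}$ everywhere.

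### 4.3. A family of expanding maps

Let $\xi$ satisfy the conditions of Theorem 1, and let $f$ be given by the corollary with $\Sigma(f)=\sum\xi_i$. Fix $\kappa>0$ so that $\xi_d\ge4\kappa$, all gaps of $\xi$ are at least $4\kappa$, and $\|(Df^N)^{-1}\|\le e^{-4\kappa N}$ for large $N$. The parameter set is
$$\mathcal T=\Big\{t\in\mathbb R^d:\ \sum t_i=0,\ |t|\le\kappa\Big\}.$$
Let $0<\varepsilon<\kappa$. Constants in $O(\varepsilon)$ will depend only on $f$, $\xi$ and $\kappa$. We make four choices in order.

*Rotations.* Put $e_*=e_{d-k+1}\wedge\dots\wedge e_d$. The vectors $\wedge^kR^{-1}e_*$, $R\in SO(d)$, span $\wedge^k\mathbb R^d$. By analyticity, they avoid any given hyperplane for almost every $R$. We can therefore choose $R_1,\dots,R_n$, with $n\ge2^d/\varepsilon$, so that for each $k$ any $\binom dk$ of the vectors $\wedge^kR_i^{-1}e_*$ form a basis. Then there is $\vartheta\in(0,1)$ such that, for every $k$ and every unit $u\in\wedge^k\mathbb R^d$,
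$$|\langle\wedge^kR_i\,u,e_*\rangle|\ge\vartheta\quad\text{for all but at most $2^d$ indices }i.\tag{7}$$
Divide $\mathbb T^d$ into slabs $X_1,\dots,X_n$ of equal volume.

*The tower.* Take $N$ large and a tower base $Z=f^{-N}(Z')$. Bounding indicator functions by continuous ones, we may assume that
$$\mathcal L^N1_{X_i}\le2/n\quad\text{everywhere.}\tag{8}$$
Let $\ell=\ln|\det Df|-\Sigma(f)$, with Birkhoff sums $\ell_N$. For $i\le j<N$,
$$\mathcal L^N\big[(\ell\circ f^i)(\ell\circ f^j)\big]=\mathcal L^{N-j}(\ell\,\mathcal L^{j-i}\ell).$$
Hence $\mathcal L^N(\ell_N^2)=o(N^2)$ uniformly. Integrating over $Z'$ shows that, for large $N$, we have $|\ell_N|\le\varepsilon N/2$ on all but a fraction $\varepsilon$ of $Z$.

*Cells.* Divide $Z$, up to a null set, into finitely many small open cells $Q$, each inside one slab. Choose $y_Q\in Q$ and put $L_Q=Df^N(y_Q)^{-1}$. Take the cells so small that
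$$\big\|\wedge^k\big(L_Q^{-1}Df^N(y)^{-1}\big)-I\big\|\le\vartheta/2\qquad(y\in Q,\ 1\le k\le d).\tag{9}$$
Let $\eta_Q=\ell_N(y_Q)/(dN)$. Cells with $|\eta_Q|>\varepsilon$ fill at most a fraction $\varepsilon$ of $Z$, and we leave them untouched.

*The diffeomorphisms.* For any other cell $Q\subset X_i$, write $L_Q=Ue^{-N\zeta}V$ with $U\in SO(d)$ and $V\in O(d)$. The entries of $\zeta$ are at least $4\kappa$, and their mean is $c=\Sigma(f)/d+\eta_Q$. With $I_\pm=\operatorname{diag}(\det V,1,\dots,1)$, consider the chain of left multiplications
$$\begin{aligned}L_Q&\to e^{-N\zeta}V\to e^{-Nc}V\to e^{-Nc}I_\pm R_i\to e^{-N\eta_Q}e^{-N\xi}I_\pm R_i\\&\to e^{-N\eta_Q}W_0\,e^{-N(\xi+t)}I_\pm R_i .\end{aligned}\tag{10}$$
The first and third arrows are rotations, and the last is one stretch with $|a|\le\kappa N$. Divide the second and fourth into equal stretches with $|a|\le\kappa N$, each followed by the rotation $W_0^{-1}$. The total number of moves is bounded independently of $N$ and $\varepsilon$. Every matrix reached before the last move has norm at most $e^{-3\kappa N}$.

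Perform the first move in $Q$. Perform each later move only in the image of the open set on which all earlier moves had their prescribed derivatives. Doing so in every such cell defines a volume-preserving diffeomorphism $\psi_t$ supported in $Z$. It depends smoothly on $t$, since only the last move involves $t$.

Outside a fraction $O(\varepsilon)$ of $Z$, the matrix $D\psi_tL_Q$ is the last one in (10). If a point misses the prescribed set of one move, all later moves are the identity near its image. Thus, at every point,
$$\|D\psi_t\,L_Q\|\le C(\varepsilon)e^{-2\kappa N}.$$
By (9) and (3), the maps $g_t=f\circ\psi_t^{-1}$ are expanding for large $N$. They preserve Lebesgue measure, and $\Sigma(g_t)=\Sigma(f)$.

### 4.4. The exponents of the family

Let $\nu$ be stationary for $g_t$. By (5), it is invariant under the projectivized derivative. Steps outside blocks have frequency less than $\varepsilon$ and have derivative $Df$. The block starting at $\psi_t(y)$ ends at $f^N(y)$ and has inverse derivative
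$$M(y)=D\psi_t(y)\,Df^N(y)^{-1}.$$
Birkhoff's theorem and (5) therefore give
$$I_k(\nu)=-\int_Z\!\int\ln\|\wedge^kM(y)u\|\,d\nu_{f^N(y)}(u)\,dy+O(\varepsilon),\tag{11}$$
where $u$ is a unit vector.

Call $(y,u)$ *good* if $D\psi_t(y)L_Q$ is the last matrix in (10) and the index of the slab containing $y$ satisfies the inequality in (7). For fixed $z\in Z'$ and $u$, the points of $f^{-N}(z)$ with an exceptional index have total weight at most $2^{d+1}/n\le2\varepsilon$, by (8). So the pairs that are not good have mass $O(\varepsilon/N)$. On them the logarithm in (11) is $O(N)$, because $\|M\|\le1$ and $|\det M|=|\det Df^N|^{-1}$.

On good pairs, (7) and (9) give
$$\frac\vartheta2\le e^{N(s_k(\xi+t)+k\eta_Q)}\,\|\wedge^kM(y)u\|\le2 .$$
Taking $N\ge\varepsilon^{-1}\ln(2/\vartheta)$, we obtain
$$I_k(\nu)=s_k(\xi+t)+O(\varepsilon),$$
uniformly in $t$ and $\nu$. For small $\varepsilon$, Lemma 2 applies to every $g_t$ with $\zeta=\xi+t$ and $\eta=\kappa/(2d)$.

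We now make the family analytic. Smooth $\psi_t^{-1}$ with a narrow heat kernel, obtaining analytic diffeomorphisms $\varphi_t$ whose Jacobians $J_t$ are $C^\infty$-close to 1. Replace $g_t$ by $f\circ\varphi_t\circ M_{J_t}^{-1}$. This continuous family of analytic maps preserves Lebesgue measure, has the same $\Sigma$, and is uniformly $C^2$-close to the original family. So (6) persists.

By Lemma 2, the map $t\mapsto t+\xi-\lambda(g_t)$ is continuous and sends $\mathcal T$ into itself. Brouwer's theorem gives a fixed point, where $\lambda(g_t)=\xi$. Conjugation by (2) completes the proof of Theorem 1. ∎

## 5. Robust chaos with equal exponents

### 5.1. Construction of the maps

Assume (1). The large root of $q_j$ is real, since it is the only one. Moving factors into $q_0$, we may assume that $q_1,\dots,q_r$ are irreducible. We argue by induction on $r$. For $r=0$, the linear map works.

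Write $q=q_r$ and $k=k_r$, and let $\beta$ be the large root of $q$. By primary decomposition over $\mathbb Q$, there is a rational $A$-invariant subspace $W$ with characteristic polynomial $q(x^k)$. Let $Y$ be the corresponding subtorus. Induction gives an expanding map $\bar f$ of $\mathbb T^d/Y$, in the quotient homotopy class, with all exponents $\lambda$.

In suitable integer coordinates, $A(y,z)=(A_Wy+Cz,\bar Az)$. The map
$$f_0(y,z)=(A_Wy+Cz,\ \bar f(z))$$
is expanding and homotopic to $A$.

The polynomial $q(x^k)$ has no repeated roots, so the rational vectors of $W$ form the module $\mathbb Q[x]/(q(x^k))$. Grouping the powers of $x$ modulo $k$ gives a rational splitting $W=W_0\oplus\dots\oplus W_{k-1}$, permuted cyclically by $A$. The characteristic polynomial of $A^k|_{W_0}$ is $q$. Let $e\in W_0$ be an eigenvector for $\beta$, and let $Y'$ be the subtorus tangent to $W_1\oplus\dots\oplus W_{k-1}$.

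The map $f_0^k$ descends to an expanding map $T$ of $\mathbb T^d/Y'$. Lemma 1, with $E=\mathbb Re$, gives a diffeomorphism $\varphi(x)=x+u(x)e$ such that $T\circ\varphi$ is expanding with exponent $k\lambda$ along $e$. Regard $u$ as a $Y'$-invariant function on $\mathbb T^d$, and put $f=f_0\circ\varphi$. Then
$$f^k(x)=f_0^k(x)+\sum_{i=0}^{k-1}u(f^ix)\,A^{k-i}e .$$
The terms with $i\ge1$ lie in $Y'$. So $f^k$ projects to $T\circ\varphi$, while $f$ projects to $\bar f$.

Let $V$ be the span of $e,Ae,\dots,A^{k-1}e$. The derivative $Df$ permutes these $k$ lines cyclically, and $Df^k$ acts on $e$ as $D(T\circ\varphi)$ does. On $W/V$ it acts as $A$, whose eigenvalues there have modulus $e^\lambda$. On $\mathbb R^d/W$ it acts as $D\bar f$. Hence $f$ is expanding. Natural measures project to natural measures, so all exponents of $f$ equal $\lambda$.

### 5.2. Linearizing coordinates

For the converse, let $f$ be a smooth expanding map with all exponents equal to $\lambda$. Let $\mathcal G$ be the group generated by its lift $F$ and the integer translations. The next lemma combines non-stationary linearization [17] with the invariance principle [18]. Related reductions to flags and conformal structures appear in [19].

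**Lemma 4.** *There are a smooth diffeomorphism $H$ of $\mathbb R^d$ and a closed amenable group $G\subset GL(d,\mathbb R)$, with finitely many components, such that $D(H\gamma H^{-1})\in G$ everywhere for every $\gamma\in\mathcal G$.*

*Proof.* Give the space of backward orbits $\hat x=(x_0,x_1,\dots)$, where $f(x_{n+1})=x_n$, its natural invariant measure. Let $g_n$ be the inverse of $v\mapsto F^n(x_n+v)-F^n(x_n)$, and put $H_n=Df^n(x_n)\,g_n$.

For almost every $\hat x$, we have $\|Df^n(x_n)^{\pm1}\|=e^{\pm n\lambda+o(n)}$. The map $H_{n+1}H_n^{-1}$ and its inverse fix 0 with derivative $I$. Their derivatives of order $j\ge2$ are bounded on $\mathbb R^d$ by $e^{-(j-1)n\lambda+o(n)}$. They are thus summably close to the identity, with all derivatives, on every ball. Hence $H_n$ and $H_n^{-1}$ converge, and the limit $H_{\hat x}$ is a smooth diffeomorphism of $\mathbb R^d$. For the backward orbit $y_n=x_n+g_n(v)$, put
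$$U(\hat x,\hat y)=\lim_nDf^n(y_n)Df^n(x_n)^{-1}=DH_{\hat x}(v)^{-1}.\tag{12}$$
These matrices compose transitively and intertwine the derivatives along the two orbits.

As in Sect. 4.1, a stationary measure provides probabilities $\nu_x$ on the manifold of complete flags with $Df(x)_*\nu_x=\nu_{f(x)}$. We claim that, for almost every $\hat x$,
$$DH_{\hat x}(v)_*\,\nu_{x_0+v}=\nu_{x_0}\quad\text{for almost every }v\in\mathbb R^d.\tag{13}$$

We use Ledrappier's theorem [18]. Let $S$ be an invertible measure-preserving map, and let $\mathcal B_0$ be a generating $\sigma$-algebra with $S^{-1}\mathcal B_0\subset\mathcal B_0$. Let $C$ be a $\mathcal B_0$-measurable matrix cocycle with $\ln\|C^{\pm1}\|$ integrable and all exponents equal. Then every invariant family of probabilities on projective space is $\mathcal B_0$-measurable. The same holds for flags, which embed in $\mathbb P(\bigotimes_k\wedge^k\mathbb R^d)$.

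Take a fine Markov partition with null boundaries. A *plaque* is a set of backward orbits with a common itinerary. It projects onto an element of the partition, and its conditional measure is equivalent to Lebesgue measure [12]. Let $\mathcal B_0$ consist of the measurable unions of plaques, and let $S\hat x=(x_1,x_2,\dots)$. Choose a reference point in each element, and let $\hat x^*$ be the orbit above it in the plaque of $\hat x$. Conjugation by $U(\hat x,\hat x^*)$ makes the cocycle $Df(x_1)^{-1}$ constant on plaques.

To ensure integrability, pass to the first return to the union of the plaques on which $\|U^{\pm1}\|\le L$. The return time is constant on plaques, so the conditions on $\mathcal B_0$ persist. The induced cocycle is log-integrable by Kac's lemma, and its exponents are equal. Applying the theorem and letting $L\to\infty$ proves (13) for those $v$ that stay in the plaque.

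By recurrence, $x_n$ is infinitely often at a fixed positive distance from the boundaries of the partition, while $g_n$ shrinks every ball to 0. Applying the local statement at $S^n\hat x$ and iterating forward gives (13) for almost every $v\in\mathbb R^d$.

Fix a typical $\hat x$. Put $H(y)=H_{\hat x}(y-x_0)$, and let $G$ be the stabilizer of $\nu_{x_0}$. By (13), $D(H\gamma H^{-1})\in G$ almost everywhere, and hence everywhere. Finally, the stabilizer of a probability on the complete flag manifold is amenable and real algebraic [20, Sect. 3.2], so it has finitely many components. ∎

### 5.3. Invariant foliations

Let $G^0$ be the identity component of $G$. The elements $\gamma$ with $D(H\gamma H^{-1})\in G^0$ form a subgroup $\mathcal G^0$ of finite index in $\mathcal G$. Fix an even $l>0$ with $F^l\in\mathcal G^0$, and put
$$\tau_v(y)=h^{-1}(h(y)+v).$$
The group $\mathcal G$ contains $\tau_v$ for every $v$ in the dense group $\bigcup_nA^{-n}\mathbb Z^d$. Subgroups of finite index in that group are also dense. So every $\tau_v$, $v\in\mathbb R^d$, is a limit of elements of $\mathcal G^0$.

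If $E$ is a $G^0$-invariant subspace, the foliation $\mathcal F_E$ with leaves $H^{-1}(x+E)$ is preserved by $\mathcal G^0$, and therefore by all $\tau_v$. Thus $h(\mathcal F_E)$ is a translation-invariant partition into closed connected sets. It consists of the cosets of a subspace $V(E)$ with the same dimension as $E$.

The correspondence $E\mapsto V(E)$ preserves inclusions, intersections and dimensions, and hence sums. Also $AV(E)=V(aE)$, where $a\in G$ is any value of $D(HFH^{-1})$. The tangent bundle $T\mathcal F_E$ is smooth, $\mathbb Z^d$-periodic and invariant under $DF^l$.

Write $\mathcal R(V)$ for the smallest rational subspace containing $V$.

**Lemma 5.** *Let $E'\subset E$ be $G^0$-invariant, with corresponding subspaces $V'\subset V$.*

*(a) If $\dim E/E'\ge2$ and $G^0$ acts conformally on $E/E'$, all eigenvalues of $A^l$ on $V/V'$ have modulus $e^{l\lambda}$.*

*(b) If $\dim E/E'=1$, the eigenvalue of $A^l$ on $V/V'$ has modulus at least $e^{l\lambda}$, with equality if $V\subset\mathcal R(V')$.*

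*Proof.* Consider the space of $\mathcal F_{E'}$-leaves inside the $\mathcal F_E$-leaf of $y$. The maps $h$ and $H$ give two coordinates on it, related by the homeomorphism
$$\Phi_y:V/V'\to E/E',\qquad\Phi_y(v)=H(\tau_vy)-H(y)\bmod E'.$$

(a) In the coordinate $H$, elements of $\mathcal G^0$ induce conformal diffeomorphisms between these Euclidean spaces. They are similarities, by Liouville's theorem or, in dimension two, because automorphisms of $\mathbb C$ are affine. Passing to limits, $V/V'$ acts simply transitively by similarities.

A similarity without fixed points is an isometry. An isometry commuting with a transitive group of isometries has constant displacement, so it is a translation. Hence $\Phi_y$ is linear.

The isomorphisms $DH(y)^{-1}\Phi_y$ depend continuously on $y$ and are periodic under $\mathbb Z^d\cap\mathcal G^0$. They conjugate $A^l$ on $V/V'$ to $DF^l$ on $T\mathcal F_E/T\mathcal F_{E'}$. They and their inverses are bounded, so the exponents agree.

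(b) Doubling $l$ if necessary, let the eigenvalue be $\alpha>1$. Fix $e\in V\setminus V'$. Give the line bundle $T\mathcal F_E/T\mathcal F_{E'}$ the Euclidean quotient norm. Let $a_n(y)$ be the expansion factor of $DF^{ln}(y)$ on it, so that $a_n(y)=e^{ln\lambda+o(n)}$ almost everywhere. Let $\omega(y)$ be the norm of the map induced by $DH(y)^{-1}$ on $E/E'$.

By (12), $\omega(y)=\lim_na_n(y_{ln})/a_n(x_{ln})$. The function $\ln a_1$ is Lipschitz and inverse branches contract uniformly. Hence $\ln\omega$ is Lipschitz on all of $\mathbb R^d$. We claim that
$$\omega(y)\,a_n(y)\,|\Phi_y(\alpha^{-n}e)|\asymp1,\tag{14}$$
where $\asymp$ allows positive constants independent of $y$ and $n\ge0$.

Indeed, the map induced by $\gamma=F^{ln}$ on the leaf space has derivative of modulus $\omega(y')a_n(y')/\omega(\gamma y')$ at the leaf of $y'$. Take $y'=\tau_{s\alpha^{-n}e}y$ with $0\le s\le1$. Then $\gamma y'=\tau_{se}\gamma y$ is at bounded distance from $\gamma y$, so each of the three factors is comparable to its value at $y'=y$. By the mean value theorem, the left side of (14) is comparable to $\omega(\gamma y)|\Phi_{\gamma y}(e)|$. The same argument for integer translations in $\mathcal G^0$ moves $\gamma y$ into a compact set, where this continuous positive function is comparable to 1. This proves (14).

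The coordinate $h$ on a leaf space is a monotone function of the coordinate $H$, so it has a finite derivative almost everywhere. By Fubini's theorem, $\alpha^{-n}/|\Phi_y(\alpha^{-n}e)|$ is bounded in $n$ for almost every $y$. Then (14) gives $a_n(y)\le C(y)\alpha^n$, and so $e^{l\lambda}\le\alpha$.

For $v\in V'$ we have $\Phi_{\tau_vy}=\Phi_y$. Using (14) first with $n=0$ and then in general, we get $a_n(\tau_vy)\asymp a_n(y)$, uniformly in $v$. By periodicity and continuity, this extends to the closure of $V'+\mathbb Z^d$, which contains $\mathcal R(V')$.

Suppose now that $e\in\mathcal R(V')$. Divide the arc $\{\tau_{se}y:0\le s\le1\}$ into about $\alpha^n$ pieces of parameter length $\alpha^{-n}$. By (14), each piece has $H$-length comparable to $1/(\omega(y)a_n(y))$ in the leaf space, and the whole arc has $H$-length comparable to $1/\omega(y)$. Thus $a_n(y)\asymp\alpha^n$, and $\alpha=e^{l\lambda}$. ∎

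### 5.4. The arithmetic condition

Choose a $G$-invariant flag with $G$-irreducible quotients. By Clifford's theorem, each quotient is a direct sum of $G^0$-irreducible subspaces of equal dimension. A connected amenable Lie group acts conformally in each irreducible real representation: its image is reductive, with compact semisimple part, and its center acts by real or complex scalars.

If the summands have dimension at least two, Lemma 5(a) applies to them. If they are lines, group them according to the character of $G^0$. The group $G$ permutes the resulting subspaces transitively, so they have equal dimension. If that dimension is at least two, Lemma 5(a) applies again. Otherwise the quotient is a direct sum of lines permuted by $G$, and we refine the flag according to the cycles of $a$.

We obtain an $A$-invariant flag $0=V_0\subset V_1\subset\dots\subset\mathbb R^d$. By Lemma 5, each quotient $V_j/V_{j-1}$ is of one of two kinds:

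1. all its eigenvalues have modulus $e^\lambda$;
2. it is a direct sum of $k_j$ lines permuted cyclically by $A$, with characteristic polynomial $x^{k_j}-\beta_j$ and $|\beta_j|>e^{k_j\lambda}$.

For a quotient of the second kind, $V_j\cap\mathcal R(V_{j-1})=V_{j-1}$. Otherwise a vector in this intersection would have a nonzero component along one of the lines. If $V'$ is the sum of $V_{j-1}$ and the other lines, we would have $V_j\subset\mathcal R(V')$, contradicting Lemma 5(b).

Hence $V_j/V_{j-1}$ embeds in $\mathcal R(V_j)/\mathcal R(V_{j-1})$. The characteristic polynomial of $A$ on the latter space is rational and divisible by $x^{k_j}-\beta_j$. By Galois conjugation it is divisible by $q_j(x^{k_j})$, where $q_j$ is the minimal polynomial of the algebraic integer $\beta_j$. Therefore the product of the $q_j(x^{k_j})$, over the quotients of the second kind, divides $\chi_A$.

The matrix $A$ has exactly $\sum k_j$ eigenvalues of modulus greater than $e^\lambda$, and all its other eigenvalues have modulus $e^\lambda$. The factors $x^{k_j}-\beta_j$ already account for all the large ones. So the other roots of each $q_j$, and the roots of the remaining factor $q_0$, have the moduli required in (1). This proves Theorem 2. ∎

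## 6. The inverse problem in two dimensions

For $d=2$, the two theorems cover every spectrum.

**Theorem 3.** *Let $A$ have eigenvalues with $|\alpha_1|\ge|\alpha_2|>1$. A pair $\xi_1\ge\xi_2>0$ is realizable if and only if one of the following holds:*

1. *$\xi_1>\xi_2$ and $\xi_1+\xi_2\le\ln m$;*
2. *$\xi_1=\xi_2=\ln|\alpha_2|$;*
3. *$\xi_1=\xi_2<\ln|\alpha_2|$, and either the eigenvalues are integers or $\operatorname{tr}A=0$.*

*Proof.* The first case is Theorem 1. For a double exponent $\lambda$, condition (1) forces $\lambda\le\ln|\alpha_2|$. If equality holds, (1) is satisfied with $q_0=\chi_A$ when the two moduli agree, and with $q_1=\chi_A$, $k_1=1$ otherwise. If the inequality is strict, then $q_0=1$ and every $q_j$ is linear. This means that $\chi_A=(x-b_1)(x-b_2)$ or $\chi_A=x^2-b$, with integer coefficients in each factor. ∎

For example, take $A=\operatorname{diag}(2,3)$. Every pair of distinct positive exponents with sum at most $\ln6$ occurs, including those with $\xi_1>\ln3$. A double exponent occurs only for $\lambda\le\ln2$. The pairs $(\lambda,\lambda)$ with $\ln2<\lambda\le\frac12\ln6$ can thus be approximated arbitrarily well, but never attained.

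For $A=\begin{pmatrix}1&-1\\1&1\end{pmatrix}$, the only double exponent is $\frac12\ln2$. For $A=\begin{pmatrix}0&m\\1&0\end{pmatrix}$, every positive pair with sum at most $\ln m$ occurs. So if only the number $m$ of branches is fixed, as in [2], the entropy bound is the sole restriction in two dimensions.

## 7. Final comments

The range $0<\lambda\le\ln m$ found in [2] extends to any number of distinct exponents, with maps whose chaos survives all $C^2$-small perturbations. If $\rho$ depends smoothly on any number of parameters, (2) gives a smooth family with those densities and the prescribed constant spectrum. Unlike the interval maps of [2], our maps are not given in closed form, and we do not claim that they depend continuously on $\xi$.

In any dimension, Theorem 2 gives a dichotomy. Let $\alpha_{\min}$ be the smallest modulus of an eigenvalue of $A$. If $\chi_A$ is a product of integer binomials $x^k-b$, the possible common exponents fill $(0,\ln\alpha_{\min}]$. Otherwise at most the single value $\ln\alpha_{\min}$ is possible. The case left open is $d\ge3$ with some, but not all, exponents equal.

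## References

[1] K. Sogo, J. Phys. Soc. Jpn. 68 (1999) 3469; Chaos Solitons Fractals 41 (2009) 1817.

[2] J. M. Aguirregabiria, Robust chaos with prescribed natural invariant measure and Lyapunov exponent, arXiv:0907.3790.

[3] C. Fox, L.-J. Hsiao, J.-E. Lee, Solutions of the multivariate inverse Frobenius–Perron problem, arXiv:2106.00177.

[4] A. Erchenko, Flexibility of exponents for expanding maps on a circle, arXiv:1704.00832.

[5] M. Carlon, E. Gal-On, P. Lu, A. Novick, J. Thielen, with C. Dilsavor, Extensions of a flexibility result for smooth expanding maps of the circle, arXiv:2612.36562.

[6] H. Hu, M. Jiang, Y. Jiang, Discrete Contin. Dyn. Syst. 37 (2017) 4767.

[7] M. Andersson, Stably ergodic endomorphisms with positive Lyapunov exponents, arXiv:2610.17000.

[8] J. Bochi, A. Katok, F. Rodriguez Hertz, Flexibility of Lyapunov exponents, Ergodic Theory Dynam. Systems 42 (2022) 554.

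[9] P. D. Carrasco, R. Saghin, Trans. Amer. Math. Soc. 375 (2022) 3411.

[10] M. Shub, Amer. J. Math. 91 (1969) 175.

[11] K. Krzyżewski, W. Szlenk, Studia Math. 33 (1969) 83; R. Sacksteder, Lecture Notes in Math. 392 (1974) 179; K. Krzyżewski, Colloq. Math. 46 (1982) 59.

[12] F. Przytycki, M. Urbański, *Conformal Fractals: Ergodic Theory Methods*, Cambridge University Press, 2010.

[13] S.-M. Heinemann, O. Schmitt, Rokhlin's lemma for non-invertible maps, Dynam. Systems Appl. 10 (2001) 201.

[14] H. Furstenberg, Y. Kifer, Israel J. Math. 46 (1983) 12.

[15] M. Andersson, P. D. Carrasco, R. Saghin, Non-uniformly hyperbolic endomorphisms, Compos. Math. (2025).

[16] G. Alberti, J. Funct. Anal. 100 (1991) 110; P. Goldstein, Z. Grochulska, P. Hajłasz, arXiv:2312.13078.

[17] M. Guysinsky, A. Katok, Math. Res. Lett. 5 (1998) 149.

[18] F. Ledrappier, Lecture Notes in Math. 1186 (1986) 56; A. Avila, M. Viana, Invent. Math. 181 (2010) 115.

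[19] B. Kalinin, V. Sadovskaya, Geom. Dedicata 167 (2013) 167; C. Butler, arXiv:1501.05997.

[20] R. J. Zimmer, *Ergodic Theory and Semisimple Groups*, Birkhäuser, 1984.
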